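\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{Obs}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Heading}[1]{\paragraph{\bf #1}}

\begin{document}

\title{The Complexity of\\ Order Unit Cancellation on Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Handelman representation certifies that a polynomial is nonnegative on a
polytope by writing it as a nonnegative combination of products of the facet
functions. Every strictly positive polynomial has one, but a polynomial with
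zeros may not.

A polytope has \emph{order unit cancellation} if a strictly positive factor can
always be dropped: whenever $u$ is strictly positive and $uf$ has a
representation, so does $f$. A theorem in the literature asserts that all
polytopes have this property. We show that the assertion is false in every
dimension $d\geq 3$. We then determine exactly which polytopes have the property,
among all simple polytopes and all polytopes of dimension at most three. The
answer depends on how the facet hyperplanes meet \emph{outside} the polytope. As
consequences, we identify the simple polytopes to which the
Castle--Powers--Reznick criterion for the simplex extends, and we prove that
order unit cancellation for simple polytopes is coNP-complete.
\end{abstract}

\section{Introduction}\label{sect:intro}
Let $K$ be a polytope with facet inequalities $\ell_1\geq 0,\dots,\ell_m\geq 0$.
A basic way to prove that a polynomial $f$ is nonnegative on $K$ is to exhibit an
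identity
\[
f=\sum_\alpha c_\alpha\,\ell_1^{\alpha_1}\cdots\ell_m^{\alpha_m},
\qquad c_\alpha\geq 0 .
\]
Such a \emph{Handelman representation} exists whenever $f$ is strictly positive
on $K$ \cite{Krivine,Han88}. Searching for representations of increasing degree
gives a hierarchy of linear programs for polynomial optimization \cite{Lasserre}.
The hierarchy is exact at a finite level iff $f-\min_K f$ has a representation,
so exactness is a question about polynomials with zeros.

For a simplex, Castle, Powers and Reznick \cite{CPR} answered this question by a
sign test on the lowest-order terms of $f$ along each face. For general
polytopes, Schweighofer \cite{Schw} and Burgdorf, Scheiderer and Schweighofer
\cite{BSS} gave criteria in which one must first place $f$ in a suitable ideal.

In this work we ask when the behavior of $f$ near the points of $K$ is enough.
The algebraic form of the question is \emph{order unit cancellation}: if $u$ is
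strictly positive on $K$ and $uf$ has a representation, must $f$ have one? The
main theorem of Handelman's paper \cite{Han12} asserts a positive answer for every
polytope. We show that the answer is negative. On the truncated pyramid
\[
0\leq x\leq z,\qquad 0\leq y\leq z,\qquad 1\leq z\leq 2,
\]
the quadratic $f=x-y+y(z-x)$ has no representation, although
\begin{equation}\label{eq:example}
zf=x(z-y)+(z-1)\,y\,(z-x).
\end{equation}
The verification (Example~\ref{ex:frustum}) is elementary and independent of the
rest of the paper.

The failure is caused by the apex of the pyramid, which is not a point of $K$. We
prove that for simple polytopes of any dimension, and for all polytopes of
dimension at most three, every failure has a cause of this kind. Call a set of
facets an \emph{obstruction} if their hyperplanes meet, but only outside $K$, and
if for some $k$ the set consists of the facets through $k$ faces and its facet
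functions satisfy at least $k-1$ independent linear relations. Cancellation holds
iff there is no obstruction.

This criterion has three consequences. First, cancellation holds for all polygons
and for generic simple polytopes, and in dimension three it fails exactly when
two edges without a common facet span lines that meet outside $K$. Second, the
sign test of \cite{CPR} characterizes the representable polynomials on a simple
polytope exactly when there is no obstruction. Third, cancellation is
coNP-complete, and it is hard already for combinatorial cubes.

Our proofs translate cancellation into a question about associated primes. The
translation uses order ideals, a technique of Handelman \cite{Han85} that was
developed further in \cite{BSS}. The ideals that arise are obtained by
substituting the facet functions into monomial ideals. We control them with
Lyubeznik's depth bound \cite{Lyu} and the acyclicity lemma of Peskine and Szpiro
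\cite{PS}. Our counterexamples come from embedded primes of products of linear
ideals, which were studied by Conca and Herzog \cite{CH} and by Conca and
Tsakiris \cite{CT}. For sums of squares, Benoist \cite{Benoist} found a related
phenomenon, in which non-real points prevent a representation.

Section~\ref{sect:defs} contains the definitions and the counterexample.
Section~\ref{sect:criterion} proves both directions of the criterion, and
Section~\ref{sect:main} derives the classification and the complexity bounds. Two
proofs from Section~\ref{sect:main} are given in full in the appendix.

\section{Handelman Representations}\label{sect:defs}
This section fixes the notation and introduces obstructions.

\Heading{Polytopes and faces.}
Throughout, $K\subseteq\R^d$ is a polytope with nonempty interior, $d\geq 1$. Its
facets are indexed by $[m]=\{1,\dots,m\}$, and $\ell_i$ is a nonzero affine
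function that is nonnegative on $K$ and vanishes on facet $i$. Faces are
nonempty, and $K$ itself is a face. The \emph{face set} of a face $F$ is
\[
T_F=\{i\in[m] \mid \ell_i \mbox{ vanishes on } F\}.
\]
For $i\notin T_F$, the function $\ell_i$ is positive on the relative interior of
$F$. The polytope is \emph{simple} if $|T_v|=d$ for every vertex $v$.

\Heading{Representations.}
Let $A=\R[x_1,\dots,x_d]$, and let $S\subseteq A$ be the set of nonnegative linear
combinations of the products $\ell^\alpha=\prod_i\ell_i^{\alpha_i}$,
$\alpha\in\N^m$. We write $g\preceq h$ for $h-g\in S$. This relation is preserved
by addition and by multiplication with elements of $S$. We use two classical
facts.
\begin{itemize}
\item[(H1)] Every affine function that is nonnegative on $K$ is in $S$ (Farkas'
lemma).
\item[(H2)] Every polynomial that is strictly positive on $K$ is in $S$
\cite{Han88}.
\end{itemize}
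By (H2), every $a\in A$ satisfies $-N\preceq a\preceq N$ for some $N>0$.

\Heading{Order unit cancellation.}
An \emph{order unit} is a polynomial $u$ with $\epsilon\preceq u$ for some
$\epsilon>0$. By (H2), these are exactly the polynomials that are strictly
positive on $K$. We say that $K$ \emph{has cancellation} if $uf\in S$ implies
$f\in S$, for all order units $u$ and all $f\in A$.

\begin{example}\label{ex:frustum}
Let $K\subseteq\R^3$ have the facet functions $x$, $y$, $z-x$, $z-y$, $z-1$ and
$2-z$, and let $f=x-y+y(z-x)$. Then $z$ is an order unit, and $zf\in S$
by~(\ref{eq:example}).

Suppose that $f\in S$. The polynomial $f$ vanishes at the points $(0,0,\frac32)$
and $(\frac32,\frac32,\frac32)$ of $K$, and hence so does every product that
occurs in its representation. Because of the first point, each product has a
factor $x$ or $y$. Because of the second, it has a factor $z-x$ or $z-y$. Thus $f$
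vanishes to order at least two at the origin. But $f$ has the linear part $x-y$.
Therefore $f\notin S$, and $K$ does not have cancellation.
\end{example}

\Heading{Flats and obstructions.}
For $T\subseteq[m]$, let $X_T\subseteq\R^d$ be the common zero set of the $\ell_i$
with $i\in T$, and let $I_T$ be the ideal of $A$ that they generate. If
$X_T\neq\emptyset$, we denote its codimension by $c(T)$. In this case $I_T$ is the
vanishing ideal of $X_T$, a prime of height $c(T)$, and the \emph{excess}
\[
e(T)=|T|-c(T)
\]
is the number of independent linear relations among the $\ell_i$, $i\in T$. The
\emph{cover number} $\kappa(T)$ is the least number of face sets whose union is
$T$. It is finite because singletons are face sets.

A set $T$ is \emph{exterior} if $X_T\neq\emptyset$ and $X_T\cap K=\emptyset$. An
\emph{obstruction} is an exterior set $T$ with
\[
e(T)\geq\kappa(T)-1 .
\]
Exterior sets have cover number at least two, so obstructions have positive
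excess. In Example~\ref{ex:frustum}, the four facets whose planes pass through the
origin form an obstruction with $e=1$ and $\kappa=2$.

\Heading{Nearly simple polytopes.}
We call $K$ \emph{nearly simple} if $e(T)=0$ whenever $X_T$ meets $K$ and is not a
single point.

\begin{Obs}\label{obs:basic}
\begin{enumerate}
\item If $X_T\neq\emptyset$ and $c(T)\leq 2$, then $e(T)=0$.
\item Simple polytopes and polytopes of dimension at most three are nearly simple.
\item If $e(T_F)=0$, then every subset of $T_F$ is a face set.
\item Let $K$ be nearly simple and let $T$ be exterior. Then every $U\subseteq T$
is exterior or has $e(U)=0$. Moreover $\kappa(U)\leq\kappa(T)$, and $T$ has a
partition into $\kappa(T)$ nonempty face sets.
\end{enumerate}
\end{Obs}
\begin{proof}
(1) Distinct facets have distinct hyperplanes, so it suffices to exclude a
relation with nonzero coefficients among three facet functions. If the
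coefficients have one sign, then $K$ has empty interior. Otherwise one function is
a positive combination of the other two, and its facet lies in two other facets.
Both are impossible.

(2) In a simple polytope, a set $T$ whose flat meets $K$ is contained in some
$T_v$, which indexes independent functions. For $d\leq 3$ apply (1).

(3) The $\ell_i$ with $i\in T_F$ belong to an affine coordinate system. Near a
relative interior point of $F$, the polytope is defined by the nonnegativity of
these coordinates. Hence each subset of $T_F$ is the exact set of facet functions
that vanish at some point of $K$, and so it is a face set.

(4) If $X_U$ meets $K$, then it contains points both inside and outside $K$, so
$e(U)=0$. In particular, (3) applies to all face sets contained in $T$. We may
therefore intersect a smallest cover of $T$ with $U$, or remove its overlaps. \qed
\end{proof}

\Heading{Monomial ideals.}
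Let $P=\R[y_1,\dots,y_m]$. We view $A$ as a $P$-algebra through
$y_i\mapsto\ell_i$, so an ideal $\ia\subseteq P$ generates an ideal $\ia A$. For
$T\subseteq[m]$, let $\ip_T=(y_i\mid i\in T)$ and $P_T=\R[y_i\mid i\in T]$. For a
monomial ideal $\ia$, let $\ia_T\subseteq P_T$ be obtained by setting $y_j=1$ for
all $j\notin T$. We write $p_\ia(T)$ for the projective dimension of $P_T/\ia_T$
over $P_T$, with $p_\ia(T)=-\infty$ if this module is zero. Hilbert's syzygy
theorem gives $p_\ia(T)\leq|T|$.

The following facts are standard \cite{HH}. The operation $\ia\mapsto\ia_T$
commutes with finite intersections. Every associated prime of $P/\ia$ has the form
$(\ia:y^\alpha)=\ip_\sigma$. A nonzero proper monomial ideal is a finite
intersection of ideals that are generated by powers of variables and whose
radicals are its associated primes.

A nonzero monomial ideal $\ia$ is \emph{facial} if every associated prime of
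$P/\ia$ is $\ip_\sigma$ for some face set $\sigma$. The unit ideal is facial.

\Heading{Encoding of polytopes.}
In statements about complexity, a polytope is given by the list of its facet
functions, with rational coefficients written in binary.

\section{A Criterion for Order Unit Cancellation}\label{sect:criterion}
We prove in five steps that a nearly simple polytope has cancellation iff it has
no obstruction. The first step reduces cancellation to membership in an ideal
$\ia A$ with $\ia$ facial. The second bounds the length of the free resolutions of
facial ideals by cover numbers. The third shows when these lengths determine the
associated primes of $A/\ia A$. The last two steps deduce the two directions of
the criterion, and only they assume that $K$ is nearly simple.

\subsection{From cancellation to ideal membership}
Let $g\in S$ be nonzero. Informally, we collect the products that can occur in a
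representation of $g$. Formally, let $\ia_g$ be the linear span of the monomials
$y^\alpha$ such that $\ell^\alpha\preceq Ng$ for some $N>0$. Each $\ell_i$ is
bounded by a constant in the order $\preceq$, so $\ia_g$ is a monomial ideal.

\begin{lemma}\label{lem:orderideal}
The ideal $\ia_g$ is facial and $g\in\ia_gA$. For every $h\in\ia_gA$ there is
$N>0$ with $-Ng\preceq h\preceq Ng$.
\end{lemma}
\begin{proof}
Every product in a representation of $g$ comes from a monomial of $\ia_g$. Thus
$g\in\ia_gA$ and $\ia_g\neq 0$. For the bound on $h$, write
$h=\sum a_\alpha\ell^\alpha$ with $y^\alpha\in\ia_g$, and bound each $a_\alpha\in A$
on both sides by constants.

Let $(\ia_g:y^\alpha)=\ip_\sigma$ be an associated prime. Put
$s=\sum_{i\in\sigma}\ell_i$ and $F=K\cap X_\sigma$. Then $s\ell^\alpha\preceq Ng$
for some $N$. Let $b$ be an affine function that vanishes on $F$. Since $s$ is
positive at all vertices outside $F$, the function $Cs-b$ is nonnegative at all
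vertices for large $C$. By (H1) we get $b\preceq Cs$, and hence
$b\ell^\alpha\preceq CNg$.

If $F$ were empty, then $b=1$ would give $y^\alpha\in\ia_g$, which is false. So $F$
is a face. Taking $b=\ell_j$ for $j\in T_F$ gives $T_F\subseteq\sigma$. The opposite
inclusion is clear, and so $\sigma$ is a face set. \qed
\end{proof}

By the next lemma, the only thing that can prevent us from dropping $u$ is that
$f$ lies outside this ideal.

\begin{lemma}\label{lem:cancel}
Let $u$ be an order unit and let $g=uf$ be a nonzero element of $S$. If
$f\in\ia_gA$, then $f\in S$.
\end{lemma}
\begin{proof}
Scaling $u$ does not change $\ia_g$, so we may assume $\epsilon\preceq u\preceq 1$
with $0<\epsilon<1$. Put $w=1-u$. Then $0\preceq w\preceq 1-\epsilon$, and so
$0\preceq w^n\preceq(1-\epsilon)^n$ for all $n$. Lemma~\ref{lem:orderideal} gives
$f\succeq -Ng$ for some $N$. For $n\geq 1$ we obtain
\[
f=(1+w+\dots+w^{n-1})\,g+w^nf\;\succeq\;g-Nw^ng\;\succeq\;
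\bigl(1-N(1-\epsilon)^n\bigr)\,g .
\]
The last expression is in $S$ for large $n$. \qed
\end{proof}

\subsection{The projective dimension of facial ideals}
If many faces are needed to cover $T$, then facial ideals have short resolutions
over $P_T$. This is a form of Lyubeznik's bound \cite{Lyu}, and we include a
proof.

\begin{lemma}\label{lem:depth}
If $\ia$ is facial, then $p_\ia(T)\leq|T|-\kappa(T)+1$ for every $T\subseteq[m]$.
\end{lemma}
\begin{proof}
We may assume $\ia_T\neq P_T$. Then $\ia_T=Q_1\cap\dots\cap Q_s$, where $Q_j$ is
generated by powers of the variables of a face set $\sigma_j\subseteq T$. For
$1\leq t\leq s$ let
\[
C^t=\bigoplus_{J\subseteq[s],\ |J|=t}P_T\Big/\sum_{j\in J}Q_j .
\]
With the usual alternating signs we get a complex
\[
0\to P_T/\ia_T\to C^1\to\dots\to C^s\to 0 .
\]
It is exact. Indeed, fix a multidegree $\alpha$ and let
$\Lambda=\{j\mid y^\alpha\notin Q_j\}$. In this multidegree the complex is zero if
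$\Lambda=\emptyset$, and otherwise it is the augmented cochain complex of the full
simplex on $\Lambda$.

The summand of $C^t$ indexed by $J$ is a quotient by powers of the variables in
$U=\bigcup_{j\in J}\sigma_j$, so its depth is $|T\setminus U|$. The set $T$ is covered
by $t$ face sets and $|T\setminus U|$ singletons. Hence
$\depth C^t\geq\kappa(T)-t$.

Let $Z^t$ be the kernel of the map leaving $C^t$, and let $Z^{s+1}=0$. The exact
sequences $0\to Z^t\to C^t\to Z^{t+1}\to 0$ and the depth lemma
\cite[Proposition 1.2.9]{BH} give
\[
\depth Z^t\geq\min(\depth C^t,\ \depth Z^{t+1}+1).
\]
By descending induction, $\depth Z^t\geq\kappa(T)-t$. Since $Z^1\cong P_T/\ia_T$,
the Auslander--Buchsbaum formula yields
$p_\ia(T)=|T|-\depth Z^1\leq|T|-\kappa(T)+1$. \qed
\end{proof}

\subsection{The associated primes after substitution}
For a prime $\iq$ of $A$, let $T(\iq)=\{i\mid\ell_i\in\iq\}$. The flat $X_{T(\iq)}$
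is nonempty, since affine functions without a common zero have $1$ in their span.
As $I_{T(\iq)}\subseteq\iq$, we have $c(T(\iq))\leq\hgt\iq$.

The facet functions are dependent, so substituting them can destroy the exactness
of a resolution. We show that this does not happen if the resolution is short
enough. We use the acyclicity lemma \cite{PS} in the following form. Let
$0\to C_p\to\dots\to C_0$ be a complex of finitely generated free modules over a
Noetherian local ring of depth at least $p$. If its homology in positive degrees
has finite length, then that homology is zero.

\begin{lemma}\label{lem:transfer}
Let $\ia$ be a monomial ideal and let $\iq$ be a prime of $A$. Assume that
$p_\ia(T(\iq'))\leq\hgt\iq'$ for all primes $\iq'\subseteq\iq$. Then $\iq$ is an
associated prime of $A/\ia A$ iff $p_\ia(T(\iq))=\hgt\iq$.
\end{lemma}
\begin{proof}
Let $H_i=\Tor_i^P(P/\ia,A)$. These are finitely generated $A$-modules, and
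$H_0=A/\ia A$. Put $T=T(\iq)$, and let $C$ be the minimal graded free resolution of
$P_T/\ia_T$. The ring $P'=P[y_j^{-1}\mid j\notin T]$ is flat over both $P$ and
$P_T$. Furthermore $\ia P'=\ia_TP'$, and $A_\iq$ is a $P'$-algebra. It follows that
\[
(H_i)_\iq\cong H_i(C\otimes_{P_T}A_\iq)\qquad\mbox{for all } i .
\]

We claim that $(H_i)_\iq=0$ for $i>0$, and argue by induction on $\hgt\iq$. Every
smaller prime satisfies the hypothesis of the lemma, so these modules are
supported only at the maximal ideal of $A_\iq$ and have finite length. The ring
$A_\iq$ is regular, and its depth $\hgt\iq$ is at least the length of $C$. The
acyclicity lemma proves the claim.

If $\ia_T=P_T$, then $(H_0)_\iq=0$ and both sides of the asserted equivalence are
false. Otherwise $C\otimes A_\iq$ is a free resolution of $(H_0)_\iq$. It is minimal,
because the variables of $P_T$ are mapped into $\iq$. By the Auslander--Buchsbaum
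formula,
\[
\depth(A/\ia A)_\iq=\hgt\iq-p_\ia(T).
\]
The prime $\iq$ is associated iff this depth is zero. \qed
\end{proof}

\subsection{Polytopes without obstructions}
Without obstructions, Lemma~\ref{lem:depth} keeps the projective dimension strictly
below the codimension at every exterior set. This forces all associated primes to
have a zero in $K$.

\begin{lemma}\label{lem:sufficient}
A nearly simple polytope without obstructions has cancellation.
\end{lemma}
\begin{proof}
Let $\ia$ be facial. Consider a prime $\iq$ of $A$ that is not the maximal ideal of
a vertex, and put $T=T(\iq)$. If $T$ is exterior, then $e(T)\leq\kappa(T)-2$, and
Lemma~\ref{lem:depth} gives
\begin{equation}\label{eq:outside}
p_\ia(T)\leq|T|-\kappa(T)+1\leq|T|-e(T)-1=c(T)-1<\hgt\iq .
\end{equation}
If $X_T$ meets $K$, then it is not a single point, for that point would be a vertex
with maximal ideal $\iq$. Hence $e(T)=0$, and
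\begin{equation}\label{eq:inside}
p_\ia(T)\leq|T|=c(T)\leq\hgt\iq .
\end{equation}
These bounds also apply to all primes contained in $\iq$, so
Lemma~\ref{lem:transfer} is applicable. If $\iq$ is associated to $A/\ia A$, then
(\ref{eq:outside}) is impossible and equality holds throughout~(\ref{eq:inside}).
Thus $\iq=I_T$, and $X_T$ meets $K$.

The maximal ideal of a vertex also has a zero in $K$. So every associated prime of
$A/\ia A$ has a zero in $K$, and none contains an order unit. Consequently, order
units are not zero divisors on $A/\ia A$.

Now let $u$ be an order unit with $g=uf\in S$. If $g=0$, then $f=0$. Otherwise
$\ia_g$ is facial and $uf\in\ia_gA$, by Lemma~\ref{lem:orderideal}. Hence
$f\in\ia_gA$, and Lemma~\ref{lem:cancel} gives $f\in S$. \qed
\end{proof}

\subsection{Polytopes with an obstruction}
We now generalize Example~\ref{ex:frustum}. A minimal obstruction gives an embedded
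prime of a product of linear ideals, and the embedded prime supplies a polynomial
$h$ that plays the role of $x-y$. The associated primes of such products are
described in \cite{CH,CT}. The case we need follows directly from
Lemma~\ref{lem:transfer}.

\begin{lemma}\label{lem:necessary}
If a nearly simple polytope has an obstruction, then there are an affine order unit
$u$ and a polynomial $f\notin S$ such that $uf\in S$.
\end{lemma}
\begin{proof}
Let $T$ be an obstruction that is minimal under inclusion, and put $k=\kappa(T)$.
Then $e(T)=k-1$. Otherwise we could remove an index whose function is in the span
of the others. This keeps the flat, lowers the excess by one and does not raise the
cover number, so it would leave a smaller obstruction.

By Observation~\ref{obs:basic}(4), $T$ has a partition into nonempty face sets
$\sigma_j=T_{F_j}$, $1\leq j\leq k$. For nonempty $J\subseteq[k]$, put
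$U_J=\bigcup_{j\in J}\sigma_j$. We claim that
\begin{equation}\label{eq:excess}
e(U_J)\leq|J|-1 .
\end{equation}
For $J=[k]$ this was just shown. For a proper subset $J$, either $e(U_J)=0$, or
$U_J$ is exterior and not an obstruction. In the latter case
$e(U_J)\leq\kappa(U_J)-2\leq|J|-2$.

Let $\ia=\ip_{\sigma_1}\cdots\ip_{\sigma_k}$. We show that $I_T$ is associated to
$A/\ia A$. Take a prime $\iq'\subseteq I_T$ and let
$J=\{j\mid\sigma_j\subseteq T(\iq')\}$. If $J=\emptyset$, then
$p_\ia(T(\iq'))=-\infty$. Otherwise $\ia_{T(\iq')}$ is the product of the ideals
$(y_i\mid i\in\sigma_j)$ over $j\in J$. These use disjoint variables, so the minimal
resolution of the product is the tensor product of their Koszul resolutions, which
have lengths $|\sigma_j|-1$. With~(\ref{eq:excess}) and $I_{U_J}\subseteq\iq'$ we get
\[
p_\ia(T(\iq'))=|U_J|-|J|+1\leq c(U_J)\leq\hgt\iq' .
\]
For $\iq'=I_T$ we have $J=[k]$, and both inequalities are equalities. By
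Lemma~\ref{lem:transfer}, $I_T$ is associated. So there is $h\in A$ with
\[
h\notin\ia A\qquad\mbox{and}\qquad I_T\,h\subseteq\ia A .
\]

The flat $X_T$ can be strictly separated from $K$, and an affine function that is
bounded above on a flat is constant on it. Hence there is an affine function $u$
that vanishes on $X_T$ and is at least $1$ on $K$. Then $u\succeq 1$ by (H1), and
$uh\in\ia A$.

Put $g=\prod_{j=1}^k\sum_{i\in\sigma_j}\ell_i$. This is the sum of the images of the
monomial generators of $\ia$, so $g\in\ia A$ and $\ia\subseteq\ia_g$. By
Lemma~\ref{lem:orderideal}, $uh\succeq-Ng$ for some $N>0$. The polynomial $f=Ng+h$
satisfies
\[
uf=Nug+uh\succeq Ng+uh\succeq 0 .
\]

Suppose that $f\in S$. Choose a point $z_j$ in the relative interior of each $F_j$.
Since $uf\in\ia A$ and $u(z_j)>0$, we have $f(z_j)=0$. So every product in a
representation of $f$ vanishes at $z_j$, and has a factor $\ell_i$ with
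$i\in\sigma_j$. The sets $\sigma_j$ are disjoint, so each such product lies in
$\ia A$. Then $h=f-Ng\in\ia A$, a contradiction. \qed
\end{proof}

\section{The Classification and Its Complexity}\label{sect:main}
Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary} together give the
classification, from which the remaining results are derived.

\begin{theorem}\label{thm:criterion}
Let $K$ be nearly simple, for instance simple or of dimension at most three. Then
$K$ has order unit cancellation iff $e(T)\leq\kappa(T)-2$ for every exterior set
$T$. If cancellation fails, then it fails for an affine order unit.
\end{theorem}

For several families the condition has a direct geometric meaning.

\begin{corollary}\label{cor:families}
\begin{enumerate}
\item Every polytope of dimension at most two has cancellation.
\item A three-dimensional polytope fails to have cancellation iff it has two edges
that lie in no common facet and whose lines meet outside it.
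\item A $d$-dimensional polytope has cancellation if no $d+1$ of its facet
hyperplanes have a common point.
\item For combinatorial $d$-cubes the condition in (3) is also necessary. For every
$d\geq 3$, some combinatorial $d$-cube does not have cancellation.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Observation~\ref{obs:basic}(1), no set has positive excess.

(2) The four facets through two such edges form an obstruction with $e=1$ and
$\kappa=2$. Conversely, let $T$ be an obstruction. Its excess is positive, so $X_T$
is a point, and $|T|=e(T)+3\geq\kappa(T)+2$. Partition $T$ into $\kappa(T)$ face
sets. None is the face set of a vertex, since $X_T$ lies outside $K$. So all parts
have size at most two, and at least two parts have size two. These belong to two
edges without a common facet whose lines pass through $X_T$.

(3) Such a polytope is simple. Suppose that $e(T)\geq 1$. As $K$ is bounded, some
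facet function is nonconstant on any given flat of positive dimension. We can
therefore add indices to $T$, each lowering the dimension of the flat by one, until
the flat is a point. That point lies on at least $d+e(T)$ facet hyperplanes, a
contradiction.

(4) Let $T$ index $d+1$ facet hyperplanes with a common point. Then $e(T)\geq 1$,
and $T$ is exterior because $K$ is simple. The face sets of two opposite vertices
cover $[m]$, so $\kappa(T)=2$ by Observation~\ref{obs:basic}(3). Thus $T$ is an
obstruction. Finally, in the product of Example~\ref{ex:frustum} with
$[0,1]^{d-3}$, the origin lies on $d+1$ facet hyperplanes. \qed
\end{proof}

The standard cube has cancellation by (3), and the truncated pyramid is
projectively equivalent to it. Hence cancellation is neither a combinatorial nor a
projective invariant.

We turn to the sign test. Let $K$ be simple and let $F$ be a face. Extend the
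functions $\ell_i$, $i\in T_F$, by functions $t$ to an affine coordinate system, and
expand
\[
f=\sum_{\beta\in\N^{T_F}}f_\beta(t)\,\ell^\beta .
\]
An \emph{$F$-corner} of $f$ is a componentwise minimal $\beta$ with $f_\beta\neq 0$.
We say that $f$ \emph{passes the corner test} if, for every face $F$ and every
$F$-corner $\beta$, the coefficient $f_\beta$ is strictly positive on the relative
interior of $F$. For a simplex, this is the criterion of \cite{CPR} in affine
coordinates. In general the test detects representability up to an order unit.

\begin{lemma}\label{lem:corner}
Let $K$ be simple. The corner test does not depend on the choice of coordinates, and
$f$ passes it iff $uf\in S$ for some order unit $u$.
\end{lemma}

Informally, the test provides an identity with positive coefficients near each point
of $K$, and a partition of unity combines these identities at the cost of a factor
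$u$. The proof is in the appendix. Lemma~\ref{lem:corner} and
Theorem~\ref{thm:criterion} immediately give the next theorem.

\begin{theorem}\label{thm:corner}
Let $K$ be simple. The polynomials with a Handelman representation on $K$ are exactly
those that pass the corner test iff $K$ has no obstruction.
\end{theorem}

Finally, the criterion gives short witnesses for the failure of cancellation. Linear
programming checks in polynomial time that a list of affine functions is the facet
description of a polytope with interior. The polytope is not simple iff some $d+1$
facets have a common point. If it is simple, then the face sets are exactly the sets
whose flats meet $K$. An obstruction is then witnessed by a set $T$ with a partition
into $k$ parts, such that $T$ is exterior, the flat of each part meets $K$, and
$e(T)\geq k-1$. All of this can be verified by linear programming and Gaussian
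elimination, which gives the coNP upper bound. The matching lower bound is a reduction
from subset sum (Lemma~\ref{lem:hard} in the appendix). We conclude:

\begin{theorem}\label{thm:complexity}
The set of facet descriptions of simple polytopes with order unit cancellation is
coNP-complete. It is coNP-hard even when the input is guaranteed to be a combinatorial
cube.
\end{theorem}

\section{Conclusion and Future Work}
Order unit cancellation holds for all $d$-dimensional polytopes iff $d\leq 2$. For
simple polytopes and in dimension three, we characterized it by the intersections of
the facet hyperplanes outside the polytope. Our classification does not cover
polytopes that are not nearly simple, which exist from dimension four on. Extending it
to these polytopes remains open.

\newpage
\appendix
\section*{Appendix}
\section{Proofs for Section~\ref{sect:main}}

\subsection{Proof of Lemma~\ref{lem:corner}}
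The argument produces an identity $uf=\sum h_\gamma\ell^\gamma$ with strictly positive
$h_\gamma$. This is the kind of identity used in the criteria of \cite{Schw,BSS}.

\begin{proof}
We may assume $f\neq 0$. Fix a face $F$. Suppose that a polynomial is written as
\[
\sum_{\beta\in B}w_\beta\,\ell^\beta,\qquad
B\subseteq\N^{T_F}\mbox{ finite},\quad w_\beta\in A,
\]
and that for no minimal $\beta\in B$ does $w_\beta$ vanish identically on $\aff F$.
Expanding the $w_\beta$ shows that the $F$-corners are the minimal elements of $B$, and
that their coefficients agree with the $w_\beta$ on $\aff F$.

This has three consequences. The test is independent of the coordinates. For an order
unit $u$, the polynomial $uf$ passes iff $f$ does. Every element of $S$ passes, as one
sees by grouping its products according to their exponents on $T_F$. Hence $uf\in S$
implies that $f$ passes.

Conversely, assume that $f$ passes. For each face $F$, let $\ib_F\subseteq P$ be generated
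by the monomials $y^\beta$ for the $F$-corners $\beta$ of $f$, and let
$\ia=\bigcap_F\ib_F$.

Given faces $F$ and $F'$, let $G$ be the face with $T_G=T_F\cap T_{F'}$. We may expand $f$
along $G$ in the coordinates used for $F$, or in those used for $F'$. The exponents that
occur along $G$ are then the restrictions to $T_G$ of those along $F$, respectively $F'$.
The first choice gives $\ib_F\subseteq\ib_G$. The second shows that $(\ib_{F'})_{T_F}$
generates $\ib_G$. Intersecting over all $F'$, including $F'=F$, we find that $\ia_{T_F}$
generates $\ib_F$.

Let $\Gamma$ be the set of exponents of the minimal monomial generators of $\ia$. We have
shown that every $F$-corner $\beta$ is the restriction to $T_F$ of some
$\gamma(\beta)\in\Gamma$, and that the restriction of every $\gamma\in\Gamma$ dominates
some $F$-corner.

Let $z$ be in the relative interior of $F$. Assigning each term to a corner below it, we
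can write
\[
f=\sum_\beta a_\beta\,\ell^\beta\qquad\mbox{and}\qquad
\sum_{\gamma\in\Gamma}\ell^\gamma=\sum_\beta b_\beta\,\ell^\beta ,
\]
where $\beta$ ranges over the $F$-corners of $f$ and $a_\beta,b_\beta\in A$. The corner
test gives $a_\beta(z)>0$. Choose $\delta>0$ so small that every $a_\beta-\delta b_\beta$
is positive at $z$. We have $\ell^{\gamma(\beta)}=r_\beta\ell^\beta$, where $r_\beta$ is a
product of facet functions that are positive at $z$. Therefore
\[
f=\delta\sum_{\gamma\in\Gamma}\ell^\gamma+
\sum_\beta\frac{a_\beta-\delta b_\beta}{r_\beta}\,\ell^{\gamma(\beta)} .
\]
Multiplying by $\prod_\beta r_\beta$ gives an identity
\[
s_zf=\sum_{\gamma\in\Gamma}h_{z,\gamma}\,\ell^\gamma ,
\]
in which $s_z$ and all $h_{z,\gamma}$ are polynomials that are positive on a neighborhood
of $z$.

Finitely many of these neighborhoods, belonging to $z_1,\dots,z_n$, cover $K$. Let
$\rho_1,\dots,\rho_n$ be a continuous partition of unity on $K$ subordinate to them. The
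functions
\[
u=\sum_j\rho_j\,s_{z_j}\qquad\mbox{and}\qquad h_\gamma=\sum_j\rho_j\,h_{z_j,\gamma}
\]
are strictly positive on $K$. By the Weierstrass approximation theorem, we can replace the
$\rho_j$ by polynomials while keeping this positivity. Then $u$ is an order unit and
$uf=\sum_\gamma h_\gamma\ell^\gamma$. By (H2) every $h_\gamma$ is in $S$, and so
$uf\in S$. \qed
\end{proof}

\subsection{The lower bound}
The subset sum problem asks, for positive integers $a_1,\dots,a_n,B$, whether
$\sum_ja_jx_j=B$ for some $x\in\{0,1\}^n$. It is NP-complete \cite{Karp}.

\begin{lemma}\label{lem:hard}
Order unit cancellation is coNP-hard for combinatorial cubes.
\end{lemma}
\begin{proof}
Given an instance of subset sum, let $d=n+3$ and use the coordinates
$x_1,\dots,x_n,t,z_1,z_2$. Put
\[
\lambda_1=1+t+\sum_ja_jx_j,\qquad \lambda_2=1+t+B,
\]
and define $K$ by
\[
0\leq x_j\leq 1\ \ (1\leq j\leq n),\qquad 0\leq t\leq 1,\qquad
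0\leq z_1\leq\lambda_1,\qquad 0\leq z_2\leq\lambda_2 .
\]
Both $\lambda_1$ and $\lambda_2$ are positive on $[0,1]^{n+1}$. Dividing $z_i$ by
$\lambda_i$ maps $K$ homeomorphically onto $[0,1]^d$ and preserves the set of tight
inequalities at each point. So $K$ is a combinatorial $d$-cube with these $2d$ facets. By
Corollary~\ref{cor:families}, cancellation fails iff some point lies on at least $n+4$
facet hyperplanes.

If $x$ solves the instance, then $(x,-1-B,0,0)$ is such a point. It lies on $n$ hyperplanes
for the $x_j$ and on all four hyperplanes for $z_1$ and $z_2$.

Conversely, suppose that a point lies on at least $n+4$ facet hyperplanes. The hyperplanes
for $x_1,\dots,x_n,t$ form $n+1$ parallel pairs. So the point lies on at least three of the
remaining four, and $\lambda_1=0$ or $\lambda_2=0$ there. Hence
$(x,t)\notin\{0,1\}^{n+1}$. The point must therefore lie on exactly $n$ hyperplanes from the
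parallel pairs, and on all four of the others. This gives $\lambda_1=\lambda_2=0$. Then
$t=-1-B\notin\{0,1\}$, so $x\in\{0,1\}^n$, and $\sum_ja_jx_j=B$.

Thus $K$ has cancellation iff the instance has no solution. \qed
\end{proof}

\end{document}
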